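# A short proof of $L^p$ uniqueness for Fourier supports of finite packing measure

Claude

*Autonomous unpublished manuscript*

## Introduction

A nonzero distribution carried by a thin subset of $\mathbb R^n$ cannot have a rapidly decaying Fourier transform. It is an old problem to measure this obstruction on the $L^p$ scale. The model case is surface measure on the sphere $S^{n-1}$, $n\ge2$, whose Fourier transform lies in $L^p$ exactly when $p>2n/(n-1)$. For general submanifolds one has the following.

**Theorem 1 (Agranovsky & Narayanan [2]).** *Let $0<d<n$ and $1\le p\le 2n/d$. If $f\in L^p(\mathbb R^n)$ and $\widehat f$ is supported in a $d$-dimensional $C^1$ submanifold, then $f=0$.*

The main result of Senthil Raani's thesis [11], which also appears in [10], replaces the submanifold by a fractal. Write $\mathcal P^\alpha$ for $\alpha$-dimensional packing measure.

**Theorem A.** *Let $0<\alpha<n$ and $1\le p\le 2n/\alpha$. If $f\in L^p(\mathbb R^n)$ and $\operatorname{supp}\widehat f$ is contained in a set $E$ with $\mathcal P^\alpha(E)<\infty$, then $f=0$.*

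The endpoint is the delicate case. Dobronravov [5] showed that it fails if packing measure is replaced by Hausdorff measure. This note gives a half-page proof of Theorem A, endpoint included.

The argument in [10, 11] mollifies $\widehat f$ and estimates the result by a sum over dyadic annuli. It then bounds the volume of the $\epsilon$-neighbourhood of the support in terms of its packing measure. That bound, Lemma 2.1.1 of [11], is true for the packing *premeasure* but false for the packing measure (see Remark 1.2). Deodhar and Iosevich [4] point out this distinction, referring to Duan, Pham and Ryou, and both [3] and [4] quote the theorem under the premeasure hypothesis.

The one complete proof we know for packing measure is due to Dobronravov [6]. He obtains the result, for compact supports, from a more general theorem on Lorentz spaces. His proof uses Besov capacities, a minimax theorem, a theorem of Netrusov, a Frostman-type lemma and real interpolation.

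Our proof rests on two observations.

1. To reach a contradiction, it is enough to show that $\widehat f$ vanishes on *one* ball meeting its support. Baire's theorem provides a ball in which the elementary premeasure bound applies. No capacity or comparison of measures is then needed.
2. Cutting $f$ at a small height treats all $1\le p\le 2n/\alpha$ in a single inequality. There is no dyadic decomposition and no preliminary reduction in $p$.

The individual devices have precedents. Mollification followed by Cauchy–Schwarz and Plancherel comes from [1, 2], and conditions on the volume of neighbourhoods go back to Herz [8]. For measures whose support satisfies a uniform covering bound, [4] reaches the endpoint with one application of Hölder's inequality, after cutting off a large ball. Cao and Pham [3, Lemma 2.3] split a function into an integrable part and a part of small norm. Baire's theorem is a standard tool for packing dimension and for sets of uniqueness, and it is applied to Fourier dimension in [7].

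The thesis also states a quantitative form of Theorem A, modelled on a theorem of Agmon and Hörmander [1]. Its proof there relies on the same lemma, so we supply one that does not.

**Theorem B (Theorem C of [11]).** *Let $0<\alpha<n$ and $2\le p<2n/\alpha$. Let $u$ be a tempered distribution supported in a set $E$ with $\mathcal P^\alpha(E)<\infty$. Suppose that $\widehat u\in L^p_{\rm loc}$ and*
$$M=\limsup_{L\to\infty}\frac1{L^{n-\alpha p/2}}\int_{|\xi|\le L}|\widehat u(\xi)|^p\,d\xi<\infty .$$
*Then $u=u_0\,d\mathcal P^\alpha$ for a function $u_0$ on $E$, and*
$$\Big(\int_E|u_0|^2\,d\mathcal P^\alpha\Big)^{p/2}\le CM,$$
*where $C$ depends only on $n$, $\alpha$ and $p$.*

Section 1 fixes notation and proves the premeasure bound. Section 2 proves Theorem A. Section 3 is a supplement that proves Theorem B and is not needed for Theorem A.

## 1. Preliminaries

Let $B_r(x)$ be the open ball of radius $r$ about $x$, and let $|A|$ denote Lebesgue measure. Put
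$$A(\epsilon)=\{x:\operatorname{dist}(x,A)<\epsilon\}.$$
A set and its closure have the same $\epsilon$-neighbourhood.

Let $P^\alpha_\epsilon(A)$ be the supremum of $\sum_k(2r_k)^\alpha$ over all families of disjoint balls $B_{r_k}(x_k)$ with $x_k\in A$ and $2r_k\le\epsilon$. The **packing premeasure** and the **packing measure** are
$$P_0^\alpha(A)=\lim_{\epsilon\to0}P^\alpha_\epsilon(A),\qquad
\mathcal P^\alpha(E)=\inf\Big\{\sum_{i=1}^\infty P_0^\alpha(A_i):E\subset\bigcup_{i=1}^\infty A_i\Big\}.$$

**Lemma 1.1.** *If $P_0^\alpha(A)<\infty$, then*
$$\limsup_{\epsilon\to0}\epsilon^{\alpha-n}|A(\epsilon)|\le C_nP_0^\alpha(A).$$

*Proof.* Take $\epsilon$ so small that $P_\epsilon^\alpha(A)<\infty$. If $N$ points of $A$ have mutual distances at least $\epsilon$, the balls of radius $\epsilon/2$ about them are disjoint, so $N\le\epsilon^{-\alpha}P^\alpha_\epsilon(A)$. For a maximal such set of points, the balls of radius $2\epsilon$ about them cover $A(\epsilon)$. Hence $|A(\epsilon)|\le C_n\epsilon^{n-\alpha}P_\epsilon^\alpha(A)$. ∎

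**Remark 1.2.** One cannot replace $P_0^\alpha$ by $\mathcal P^\alpha$ here. The compact set $S=\{0,1,\frac12,\frac13,\dots\}\subset\mathbb R$ is countable, so $\mathcal P^\alpha(S)=0$. However, $S(\epsilon)\supset(0,\sqrt\epsilon)$ for $\epsilon<1$, so $\epsilon^{\alpha-1}|S(\epsilon)|\to\infty$ when $\alpha<1/2$.

We use the normalization $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. Fix an even function $\chi\ge0$ in $C_c^\infty(B_1(0))$ with integral $1$, and put $\chi_\epsilon=\epsilon^{-n}\chi(\cdot/\epsilon)$.

For a tempered distribution $u$, the smooth function $u*\chi_\epsilon$ vanishes outside $(\operatorname{supp}u)(\epsilon)$, and it tends to $u$ in the sense of distributions as $\epsilon\to0$. Also, $\widehat f*\chi_\epsilon$ is the Fourier transform of $f\,\widehat\chi(\epsilon\,\cdot)$.

## 2. $L^p$-integrability and packing measure

**Proof of Theorem A.** Suppose that $F=\operatorname{supp}\widehat f$ is not empty. By the definition of $\mathcal P^\alpha$, the closed set $F$ is covered by countably many sets of finite premeasure. By Baire's theorem in $F$, one of these sets, say $A$, satisfies
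$$F\cap B_{2\rho}(\xi_0)\subset\overline A\qquad\text{for some }\xi_0\in F\text{ and }\rho>0.$$
Put $B=B_\rho(\xi_0)$. For small $\epsilon$, the function $\widehat f*\chi_\epsilon$ vanishes on $B\setminus A(\epsilon)$, and Lemma 1.1 gives $|A(\epsilon)|\le C\epsilon^{n-\alpha}$.

Let $q=2n/\alpha$ and define $r$ by $1/r=1/2-1/q$, so that $n/r=(n-\alpha)/2$. For $0<\delta<1$ write
$$f=g+h,\qquad h=f\,\mathbf 1_{\{|f|\le\delta\}}.$$
Then $g\in L^1$, because $|g|\le\delta^{1-p}|f|^p$. Since $|h|\le\delta$ and $|h|^q\le|f|^p$, dominated convergence gives $\|h\|_q\to0$ as $\delta\to0$.

Bound $|\widehat g*\chi_\epsilon|$ by $\|g\|_1$. To $\widehat h*\chi_\epsilon$ apply Cauchy–Schwarz, Plancherel and then Hölder. This gives
$$
\begin{aligned}
\int_B|\widehat f*\chi_\epsilon|
&\le |A(\epsilon)|\,\|g\|_1+|A(\epsilon)|^{1/2}\,\|h\,\widehat\chi(\epsilon\,\cdot)\|_2\\
&\le |A(\epsilon)|\,\|g\|_1+|A(\epsilon)|^{1/2}\,\epsilon^{-n/r}\|\widehat\chi\|_r\,\|h\|_q\\
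&\le C\epsilon^{n-\alpha}\|g\|_1+C'\|h\|_q ,
\end{aligned}
$$
with $C$ and $C'$ independent of $\epsilon$ and $\delta$.

Letting $\epsilon\to0$ and then $\delta\to0$, we find that $\widehat f*\chi_\epsilon\to0$ in $L^1(B)$. Hence $\widehat f=0$ on $B$, which contradicts $\xi_0\in F$. So $F$ is empty and $f=0$. ∎

**Remark 2.1.** The proof needs the bound on $|A(\epsilon)|$ only along a sequence $\epsilon\to0$. Theorem A therefore holds whenever $E$ is a countable union of sets $A$ with $\liminf_{\epsilon\to0}\epsilon^{\alpha-n}|A(\epsilon)|<\infty$. In particular, it holds for sets of $\sigma$-finite packing measure.

## 3. $L^p$-asymptotics and packing measure

For Theorem B a single ball is not enough. We remove the sets of a countable cover one at a time, and compactness ends the process. Constants in this section depend only on $n$, $\alpha$ and $p$.

**Proof of Theorem B.** By Hölder's inequality we may assume $p=2$. Put $F=\operatorname{supp}u$ and $u_\epsilon=u*\chi_\epsilon$. Since $\mathcal P^\alpha$ is a Borel measure [9, Chapter 5], its restriction $\mu=\mathcal P^\alpha|_F$ is a finite Borel measure.

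*Step 1: a limiting measure.* Let $I(L)=\int_{|\xi|\le L}|\widehat u|^2$. For each $\delta>0$ there is a constant $K_\delta$ such that $I(L)\le(M+\delta)L^{n-\alpha}+K_\delta$ for all $L>0$. Since
$$|\widehat\chi(\xi)|^2\le C\int_{|\xi|}^\infty(1+t)^{-n-2}dt,$$
the theorems of Plancherel and Fubini give
$$\limsup_{\epsilon\to0}\epsilon^{n-\alpha}\|u_\epsilon\|_2^2\le C\limsup_{\epsilon\to0}\epsilon^{n-\alpha}\int_0^\infty\frac{I(t/\epsilon)}{(1+t)^{n+2}}\,dt\le CM .$$
Hence, along some sequence $\epsilon\to0$, the measures $\nu_\epsilon=\epsilon^{n-\alpha}|u_\epsilon|^2dx$ converge weak-$*$ to a positive measure $\nu$ with $\nu(\mathbb R^n)\le CM$. From now on $\epsilon$ belongs to this sequence.

*Step 2: removing one set.* Let $P_0^\alpha(A)<\infty$, and let $\psi\in C_c^\infty(\mathbb R^n)$ satisfy $|\psi|\le1$. Define
$$T_{A,\epsilon}\psi=\big(\psi\,\mathbf 1_{\mathbb R^n\setminus A(2\epsilon)}\big)*\chi_\epsilon .$$
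This test function is bounded by $1$, vanishes on $A(\epsilon)$, and is supported within distance $\epsilon$ of $\operatorname{supp}\psi$. Since $\chi$ is even,
$$\langle u,\psi-T_{A,\epsilon}\psi\rangle=\langle u-u_\epsilon,\psi\rangle+\int_{A(2\epsilon)}\psi\,u_\epsilon .$$
The first term tends to $0$. By Cauchy–Schwarz, the squared modulus of the second is at most
$$\epsilon^{\alpha-n}|A(2\epsilon)|\;\nu_\epsilon\big(A(2\epsilon)\cap\operatorname{supp}\psi\big).$$
For each compact set $K$ we have $\limsup\nu_\epsilon(K)\le\nu(K)$. Apply this to $K=\overline{A(t)}\cap\operatorname{supp}\psi$ and let $t\to0$. With Lemma 1.1, we obtain
$$\limsup_{\epsilon\to0}|\langle u,\psi-T_{A,\epsilon}\psi\rangle|\le C\,P_0^\alpha(A)^{1/2}\,\nu\big(\overline A\cap\operatorname{supp}\psi\big)^{1/2}.\tag{3.1}$$

*Step 3: removing a cover.* Let $U$ be open, let $\psi_1\in C_c^\infty(U)$ satisfy $|\psi_1|\le1$, and let $\delta>0$. Cover $F\cap U$ by sets $A_1,A_2,\dots$ with $\sum_iP_0^\alpha(A_i)\le\mu(U)+\delta$. Define inductively
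$$\psi_{i+1}=T_{A_i,\epsilon_i}\psi_i,\qquad D_i=\overline{A_i}\cap\operatorname{supp}\psi_i .$$
By (3.1), we can choose the $\epsilon_i$ so small that the following hold:

- the closed $2\epsilon_1$-neighbourhood $K$ of $\operatorname{supp}\psi_1$ lies in $U$;
- $\epsilon_{i+1}\le\epsilon_i/3$;
- $|\langle u,\psi_i-\psi_{i+1}\rangle|\le CP_0^\alpha(A_i)^{1/2}\nu(D_i)^{1/2}+2^{-i}\delta$.

Since $\sum_{j>i}\epsilon_j\le\epsilon_i/2$, every $\psi_j$ is supported in $K$, and $\operatorname{supp}\psi_j$ misses $A_i(\epsilon_i/2)$ whenever $j>i$. In particular, the $D_i$ are disjoint subsets of $U$.

Finitely many of the open sets $A_i(\epsilon_i/2)$ cover the compact set $F\cap K$. Hence for large $j$ the support of $\psi_j$ misses $F$, and $\langle u,\psi_j\rangle=0$. Summing over $i$, applying Cauchy–Schwarz and letting $\delta\to0$, we get
$$|\langle u,\psi_1\rangle|\le C\mu(U)^{1/2}\nu(U)^{1/2}.\tag{3.2}$$

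*Step 4: the density.* By (3.2) and the Riesz representation theorem, $u$ is a finite complex measure, and
$$|u|(S)\le C\mu(S)^{1/2}\nu(S)^{1/2}$$
for every open set $S$. By outer regularity the same holds for every Borel set. The Radon–Nikodym theorem now gives $u=u_0\,d\mu$.

Let $s=\sum_kc_k\mathbf 1_{S_k}$ be a simple function with disjoint $S_k$ and $0\le s\le|u_0|$. Then
$$\int s^2d\mu\le\sum_kc_k|u|(S_k)\le C\Big(\int s^2d\mu\Big)^{1/2}\nu(\mathbb R^n)^{1/2}.$$
Thus $\int s^2d\mu\le CM$. Taking the supremum over $s$ gives $\int|u_0|^2d\mu\le CM$. Setting $u_0=0$ on $E\setminus F$ completes the proof. ∎
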